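\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Example}{Example}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cR}{\mathcal{R}}
\allowdisplaybreaks

\title{Secure Lossy Transmission of Vector Gaussian Sources\\
with a Key and a Hidden Secret}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A transmitter describes a Gaussian vector $X$ over a public link to a
legitimate user, who has side information $Y$ and shares a rate-limited key
with the transmitter. An eavesdropper with side information $Z$ wants to learn
a vector $S$, which the transmitter need not observe. All four vectors are
jointly Gaussian. For $S=X$ and no key, Ekrem and Ulukus gave an outer bound on
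the rate, leakage and distortion region, and Xu and Chen later determined the
region. We determine the region for every key rate and every $S$, provided that
$Y$ is comparable in the degradation order with $Z$ or with $(S,Z)$. This
condition always holds when $S=X$, when $S$ is a remote source behind $X$ and
$Y$, and when $X$ is scalar. Two Gaussian auxiliary random variables are
optimal. We then show that the condition cannot be dropped: in a
two-dimensional example without a key, a binary auxiliary random variable
beats all Gaussian ones, even with time-sharing. For the original model, we
eliminate one auxiliary random variable in closed form, express the minimum
leakage as a convex program, and give a necessary and sufficient condition for
the Ekrem--Ulukus bound to be tight.
\end{abstract}

\section{Introduction}

In the wiretap channel of Wyner~\cite{Wyner} and of Csisz\'ar and
K\"orner~\cite{CK}, the object to be protected is a uniform message. In secure
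source coding it is a source, and both receivers may already know something
about it. Yamamoto~\cite{Yamamoto} and Merhav~\cite{Merhav} studied lossy
reconstruction with a shared key, the latter with degraded side information.
Villard and Piantanida~\cite{VP} allowed arbitrary side information, with a
noiseless link and no key. They obtained a single-letter region with two
auxiliary random variables.

The works closest to this paper are~\cite{EU,XC}, which evaluate that region
for vector Gaussian sources. Ekrem and Ulukus~\cite{EU} minimized the rate and
the leakage one at a time. This gives an outer bound, together with the exact
minimum leakage when the rate is unconstrained. Xu and Chen~\cite{XC} carried
out the joint minimization and showed that Gaussian auxiliary random variables
attain the whole region. In both papers there is no key, and the vector to be
protected is the one that the transmitter observes. These restrictions have
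been relaxed mainly for finite alphabets. Ghourchian et al.~\cite{GSOS} found
the region with a key. Kittichokechai and Caire~\cite{KC} considered a hidden
private source and solved special cases. G\"unl\"u et al.~\cite{GSBP}
considered a key together with a remote source; their Gaussian evaluation is
for scalar sources without a key.

Here we remove both restrictions for Gaussian vectors. The transmitter
observes $X$, the legitimate user $Y$ and the eavesdropper $Z$. A key of rate
$R_0$ is available, and the leakage is measured on a fourth jointly Gaussian
vector $S$. Theorem~\ref{thm:main} gives the exact region whenever $Y$ is
comparable with $Z$ or with $(S,Z)$. The region of~\cite{XC} is its special
case $S=X$, $R_0=0$. It is natural to expect the same formula to hold for every
jointly Gaussian $S$. Theorem~\ref{thm:counter} shows that this is false,
already in dimension two. Without comparability we obtain inner and outer
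bounds, and the exact region remains open.

We also make the answer for the model of~\cite{EU,XC} more explicit.
Theorem~\ref{thm:one} describes the region with one matrix instead of two.
Theorem~\ref{thm:tight} replaces the non-convex minimum leakage formula
of~\cite{EU} by a convex program, and decides exactly when the outer bound
of~\cite{EU} is the true region.

Our converse is a monotone path argument, and is indebted to the arguments
of~\cite{XC,XGLC}, which build on the doubling method of Geng and
Nair~\cite{GN}. Interpolating inverse covariance matrices linearly is the path
used in~\cite{XC}. To accommodate the key and the secret, we move three
observers at once, one of whom is given the key. We apply the argument directly
to a code, so no single-letter converse is needed. The counterexample uses a
Hermite polynomial perturbation, a device employed for Gaussian networks by
Abbe and Zheng~\cite{AZ}. For a different, distortion-based notion of secrecy,
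Gaussian auxiliary random variables were found to be suboptimal in~\cite{SCP}.

\section{Secure Lossy Source Coding}

Let $\{(X_i,Y_i,Z_i,S_i)\}_{i=1}^n$ be i.i.d.\ copies of a zero-mean jointly
Gaussian tuple $(X,Y,Z,S)$ of random vectors, where $X\in\mathbb{R}^d$ has
covariance matrix $K_X$. We write $K_{X|W}$ for the error covariance matrix of
the minimum mean square error (MMSE) estimate of $X$ from $W$. We set
\begin{align}
T=(S,Z),\qquad C_Y=K_{X|Y},\qquad C_Z=K_{X|Z},\qquad C_T=K_{X|T}.
\end{align}
Note that $C_T\preceq C_Z$. Throughout, we assume that $C_Y\succ0$ and
$I(S;Z)<\infty$. Logarithms are natural, and $[a]^+=\max\{a,0\}$.

A code of length $n$ uses a key $J$ that is uniform on a finite set
$\mathcal{J}$ and independent of the sources. The encoder, which may be
stochastic, maps $(X^n,J)$ to a message $M$ in a finite set $\mathcal{M}$. The
decoder maps $(M,J,Y^n)$ to $\hat X^n$. A tuple $(R,R_0,I_e,D)$ is achievable
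if for every $\epsilon>0$ there is a code with
\begin{align}
\frac1n\log|\mathcal{M}|&\le R+\epsilon, &
\frac1n I(S^n;M,Z^n)&\le I_e+\epsilon, \label{def1}\\
\frac1n\log|\mathcal{J}|&\le R_0+\epsilon, &
\frac1n\sum_{i=1}^n\Ex\big[(X_i-\hat X_i)(X_i-\hat X_i)^\top\big]
&\preceq D+\epsilon\Id. \label{def2}
\end{align}
We denote the set of achievable tuples by $\cR$. The model of~\cite{EU,XC} is
the case $S=X$, $R_0=0$. We begin with an inner bound.

\begin{Theo}\label{thm:inner}
Let $U,V$ be random vectors, not necessarily Gaussian, such that
$U\to V\to X\to(Y,Z,S)$ is a Markov chain and $I(V;X)<\infty$. Let $R_0\ge0$.
Then $(R,R_0,I_e,D)\in\cR$ if
\begin{align}
R&\ge I(V;X|Y),\\
I_e&\ge I(S;Z)+I(U;S|Z)+\big[I(V;T|U)-I(V;Y|U)-R_0\big]^+,\\
D&\succeq K_{X|VY}.
\end{align}
\end{Theo}

The scheme is the two-layer binning scheme of~\cite{VP}, with the key spent on
the second layer as in~\cite{GSOS,GSBP}. The first layer $U$ is conceded to the
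eavesdropper. The bracket is what the second layer reveals about $(S,Z)$. Since
we need continuous alphabets and an arbitrary $S$, we give a proof in
Appendix~\ref{app:inner}.

\section{Vector Gaussian Sources}

For $d\times d$ positive semi-definite matrices $Q$ and $C$, define
\begin{align}
f(Q,C)=\frac12\log|\Id+QC|.
\end{align}
This function is concave and non-decreasing in each argument. Given
$0\preceq Q_U\preceq Q_V$, let
\begin{align}
U=Q_U^{1/2}X+N_1,\qquad V=\big(U,\ (Q_V-Q_U)^{1/2}X+N_2\big), \label{gaussaux}
\end{align}
where $N_1,N_2$ are standard Gaussian vectors independent of each other and of
the sources. For $W\in\{Y,Z,T\}$ we have $I(U;X|W)=f(Q_U,C_W)$ and
$I(V;X|W)=f(Q_V,C_W)$. We define
\begin{align}
r(Q_V)&=f(Q_V,C_Y),\\
\ell_0(Q_U)&=f(Q_U,C_Z)-f(Q_U,C_T),\\
\ell_1(Q_U,Q_V)&=f(Q_U,C_Z)-f(Q_U,C_Y)+f(Q_V,C_Y)-f(Q_V,C_T).
\end{align}
Then $\ell_0=I(U;S|Z)$ and $\ell_1=\ell_0+I(V;T|U)-I(V;Y|U)$. Let $\cR^G$ be
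the set of tuples $(R,R_0,I_e,D)$ with $R_0\ge0$ that satisfy
\begin{align}
R&\ge r(Q_V), \label{G1}\\
D&\succeq (C_Y^{-1}+Q_V)^{-1}, \label{G2}\\
I_e&\ge I(S;Z)+\max\big\{\ell_0(Q_U),\ \ell_1(Q_U,Q_V)-R_0\big\} \label{G3}
\end{align}
for some $0\preceq Q_U\preceq Q_V$. Theorem~\ref{thm:inner} with the choice
\eqref{gaussaux} gives $\cR^G\subseteq\cR$.

We call two symmetric matrices \emph{comparable} if their difference is
positive or negative semi-definite. For the matrices $C_W$, this means that one
observation of $X$ is a stochastically degraded version of the other. The
following theorem is the main result of the paper.

\begin{Theo}\label{thm:main}
If $C_Y$ is comparable with $C_Z$ or with $C_T$, then $\cR=\cR^G$.
\end{Theo}

The proof is in Section~\ref{sec:proof}. The hypothesis holds in each of the
following cases, and in each of them the theorem covers all key rates and all
distortion matrices.
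\begin{itemize}
\item $S=X$. Here $C_T=0$, so nothing is required of $Y$ and $Z$. This includes
$Y=H_YX+N_Y$, $Z=H_ZX+N_Z$ with arbitrary matrices $H_Y,H_Z$.
\item $X\to S\to Y$ is a Markov chain, as in the remote source model
of~\cite{GSBP}. Here $C_T\preceq K_{X|S}=K_{X|SY}\preceq C_Y$, and $Z$ is
arbitrary.
\item $X$ is scalar, and $Y,Z,S$ are arbitrary.
\item One of the two receivers has no side information, and $S$ is arbitrary.
\end{itemize}

In the rest of this section we return to the model of~\cite{EU,XC}. There
$C_T=0$, and $C_Z\succ0$ because $I(X;Z)<\infty$. For $Q\succeq0$, let
$\lambda_1(Q),\dots,\lambda_d(Q)$ be the eigenvalues of
$(\Id+QC_Y)^{-1}(\Id+QC_Z)$, which are real and positive, and let
\begin{align}
g(Q)=f(Q,C_Y)+\frac12\sum_{j=1}^d\log\min\{1,\lambda_j(Q)\}.
\end{align}

\begin{Theo}\label{thm:one}
Let $S=X$. Then $(R,0,I_e,D)\in\cR$ if and only if, for some $Q\succeq0$,
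\begin{align}
R\ge f(Q,C_Y),\qquad I_e\ge I(X;Z)+g(Q),\qquad D\succeq(C_Y^{-1}+Q)^{-1}.
\end{align}
\end{Theo}

The proof is in Appendix~\ref{app:one}. The elimination of $Q_U$ parallels the
generalized eigenvalue solution of the MIMO wiretap channel in~\cite{BLPS}.

Now let $0\prec D\preceq C_Y$ and $Q_D=D^{-1}-C_Y^{-1}$. Let $I_e^{\min}(D)$ be
the least leakage that is achievable at distortion $D$ with no key and no rate
constraint. The outer bound of~\cite[Theorems 4 and 5]{EU} is the quadrant
\begin{align}
R\ge\frac12\log\frac{|C_Y|}{|D|}=f(Q_D,C_Y),\qquad I_e\ge I_e^{\min}(D).
\label{quadrant}
\end{align}
For $A,B\succ0$, we use the matrix minimum (cf.~\cite{Zahedi})
\begin{align}
A\wedge B=A^{1/2}\min\{\Id,A^{-1/2}BA^{-1/2}\}A^{1/2},
\end{align}
where the inner minimum replaces each eigenvalue $\lambda$ of
$A^{-1/2}BA^{-1/2}$ by $\min\{1,\lambda\}$.

\begin{Theo}\label{thm:tight}
Let $S=X$, $R_0=0$ and $0\prec D\preceq C_Y$. Then
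\begin{align}
I_e^{\min}(D)=I(X;Z)+
\max_{\substack{0\preceq C\preceq C_Y\\ C\preceq C_Z}}\
\frac12\log|\Id+Q_DC|. \label{maxdet}
\end{align}
If $D\prec C_Y$, then the quadrant \eqref{quadrant} equals the set of
achievable pairs $(R,I_e)$ if and only if
\begin{align}
(C_Y+Q_D^{-1})\wedge(C_Z+Q_D^{-1})\succeq Q_D^{-1}. \label{criterion}
\end{align}
\end{Theo}

The proof is in Appendix~\ref{app:tight}. The problem in \eqref{maxdet} is a
convex determinant maximization. Its variable $C$ plays the role of the
enhanced side information in~\cite{EU}, which is constructed there from a
solution of a non-convex problem. Condition \eqref{criterion} holds if $C_Y$
and $C_Z$ are comparable, and also if $C_Y,C_Z,D$ are diagonal. The next
example shows that it can fail, in which case the least leakage requires more
than the Wyner--Ziv rate.

\begin{Example}\rm
Let $K_X=6\Id$ and
\begin{align}
C_Y=\begin{bmatrix}5&-2\\-2&1\end{bmatrix},\qquad
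C_Z=\begin{bmatrix}1&-2\\-2&5\end{bmatrix},\qquad
Q_D^{-1}=\begin{bmatrix}3&2\\2&3\end{bmatrix}.
\end{align}
Since $0\prec C_Y,C_Z\prec K_X$, these matrices arise from the additive model
$Y=X+N_Y$, $Z=X+N_Z$ of~\cite{EU}. The left side of \eqref{criterion} is
$\mathrm{diag}(8,4)\wedge\mathrm{diag}(4,8)=4\Id$, while $Q_D^{-1}$ has the
eigenvalue $5$. Hence \eqref{criterion} fails. At the smallest possible rate we
must take $Q=Q_D$ in Theorem~\ref{thm:one}, and the least leakage is
$I(X;Z)+\frac12\log\frac{16}{5}$.

In \eqref{maxdet}, symmetry and concavity allow us to take $C$ with equal
diagonal entries $t$ and off-diagonal entry $u$. The constraints give
$|u|\le t\le1$ and
\[
(2-t)^2\le(2+u)^2\le(5-t)(1-t),
\]
so that $t\le\frac12$. Therefore $|Q_D^{-1}+C|=(3+t)^2-(2+u)^2\le5+10t\le10$,
with equality at the feasible point $t=-u=\frac12$. Thus
$I_e^{\min}(D)=I(X;Z)+\frac12\log2$, which is strictly smaller.
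\end{Example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to prove the converse. We first measure how useful a message is to
an observer with arbitrary Gaussian side information.

Let $L$ be a finite-valued random variable generated from $X^n$. For
$0\preceq C\preceq K_X$, let $W$ be jointly Gaussian with $X$ with $K_{X|W}=C$.
Let the pairs $(X_i,W_i)$ be i.i.d., with $L\to X^n\to W^n$. Define
\begin{align}
F_L(C)=\frac1nI(L;X^n|W^n)=\frac1n\big[H(L|W^n)-H(L|X^n)\big], \label{defF}
\end{align}
and, when $C\succ0$,
\begin{align}
E_L(C)=\frac1n\sum_{i=1}^nK_{X_i|LW^n},\qquad G_L(C)=E_L(C)^{-1}-C^{-1}.
\end{align}
These quantities depend on $W$ only through $C$, because $\Ex[X|W]$ is a
sufficient statistic. The matrix $E_L(C)$ is invertible because $X^n$ has a
density given $(L,W^n)$. One may think of $G_L(C)$ as the precision that the
observer gains from $L$.

\begin{Lem}\label{lem:F}
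The following statements hold.
\begin{enumerate}
\item $F_L$ is continuous on $\{0\preceq C\preceq K_X\}$, and $F_L(0)=0$.
\item For $P\succ K_X^{-1}$, we have
$\nabla_PF_L(P^{-1})=\frac12\big[(P+G_L(P^{-1}))^{-1}-P^{-1}\big]$.
\item If $0\prec C'\preceq C\preceq K_X$, then
$G_L(C')\succeq G_L(C)\succeq0$, and hence $E_L(C')\preceq E_L(C)$.
\item If $L$ is a function of $L'$, then $G_{L'}(C)\succeq G_L(C)$.
\end{enumerate}
\end{Lem}

The proof is in Appendix~\ref{app:F}. We also need two matrix facts. First, for
$B\succ0$ and $\Delta\succeq0$, completing the square gives
\begin{align}
x^\top(B^{-1}+\Delta)^{-1}x=\min_y\big\{(x-\Delta^{1/2}y)^\top B\,
(x-\Delta^{1/2}y)+y^\top y\big\}. \label{lmmse}
\end{align}
In particular, $B\mapsto(B^{-1}+\Delta)^{-1}$ is matrix concave. Second, for
$P\succ0$ and $G,Q\succeq0$, define
\begin{align}
\Omega(P,G,Q)=(P+Q)-(P+Q)(P+G)^{-1}(P+Q).
\end{align}

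\begin{Lem}\label{lem:Omega}
The matrix $\Omega(P,G,Q)$ is non-decreasing in $P$ and in $G$, and
$\Omega(P,Q,Q)=0$. If $\Lambda\succeq0$ and $\Lambda(Q-Q')=0$, then
$\tr[\Lambda\,\Omega(P,G,Q)]=\tr[\Lambda\,\Omega(P,G,Q')]$.
\end{Lem}

\begin{proof}
Substituting $G-Q=(P+G)-(P+Q)$ shows that
$\Omega=(G-Q)-(G-Q)(P+G)^{-1}(G-Q)$. Hence
\begin{align}
x^\top\Omega(P,G,Q)\,x=\min_y\big\{y^\top Py+(x-y)^\top G(x-y)
+(2y-x)^\top Qx\big\}.
\end{align}
The right side is non-decreasing in $P$ and $G$, and depends on $Q$ only
through $Qx$. The last claim follows by writing $\Lambda$ as a sum of matrices
$xx^\top$ with $x$ in the range of $\Lambda$.
\end{proof}

Now fix a code. We write $F,G$ for $F_M,G_M$, and $\bar F,\bar G,\bar E$ for
the functions that belong to $L=(M,J)$. The next lemma is the core of the
converse. It produces one Gaussian pair that is at least as good as the code in
all respects at once. In the lemma, $C_Y,C_Z,C_T$ are arbitrary matrices with
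the stated properties, and $r,\ell_0,\ell_1$ are defined in terms of them.

\begin{Lem}\label{lem:core}
Let $0\prec C_Y,C_Z,C_T\prec K_X$ and $C_T\preceq C_Z$. There exist
$0\preceq Q_U\preceq Q_V$ such that $Q_V\succeq\bar G(C_Y)$ and
\begin{align}
r(Q_V)&\le\bar F(C_Y), \label{core1}\\
\ell_1(Q_U,Q_V)&\le F(C_Z)-F(C_Y)+\bar F(C_Y)-\bar F(C_T). \label{core2}
\end{align}
If $C_T\preceq C_Y$, the pair can be chosen so that, in addition,
\begin{align}
\ell_0(Q_U)\le F(C_Z)-F(C_T). \label{core3}
\end{align}
\end{Lem}

\begin{proof}
\emph{Step 1: the KKT conditions.} Put $Q_0=\bar G(C_Y)$. For each inequality
to be proved, consider its left side minus its right side; \eqref{core3} is
included only if $C_T\preceq C_Y$. We minimize the largest of these differences
over the convex set
\[
\mathcal{K}=\{(Q_U,Q_V):\ Q_U\succeq0,\ Q_V\succeq Q_U,\ Q_V\succeq Q_0\}.
\]
The minimum is attained, since $r(Q_V)\to\infty$ as $\|Q_V\|\to\infty$. Let
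$\nu$ be its value and $(Q_U,Q_V)$ a minimizer. We must show that $\nu\le0$.

No feasible direction decreases all the largest differences to first order.
By the minimax theorem, there are weights $\alpha,\beta,\gamma\ge0$ with sum
one, attached to $r,\ell_0,\ell_1$ and supported on the differences equal to
$\nu$, such that the minimizer also minimizes over $\mathcal{K}$ the
linearization of $\alpha r+\beta\ell_0+\gamma\ell_1$. We have $\beta=0$ unless
$C_T\preceq C_Y$. For $W\in\{Y,Z,T\}$, put
\begin{align}
A_W=(C_W^{-1}+Q_V)^{-1},\qquad B_W=(C_W^{-1}+Q_U)^{-1}.
\end{align}
The constraints of $\mathcal{K}$ are strictly feasible, and
$\nabla_Qf(Q,C)=\frac12(C^{-1}+Q)^{-1}$. Hence there are multipliers
$\Lambda,\Lambda_D,\Lambda_X\succeq0$ with
\begin{align}
(\alpha+\gamma)A_Y-\gamma A_T&=\Lambda+\Lambda_D, \label{kkt1}\\
\gamma(B_Z-B_Y)+\beta(B_Z-B_T)&=\Lambda_X-\Lambda, \label{kkt2}\\
\Lambda(Q_V-Q_U)=\Lambda_D(Q_V-Q_0)=\Lambda_XQ_U&=0. \label{kkt3}
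\end{align}

\emph{Step 2: a change of variables.} For
$0\prec A\prec(K_X^{-1}+Q_V)^{-1}$ and $0\prec B\prec(K_X^{-1}+Q_U)^{-1}$, let
$P_A=A^{-1}-Q_V$ and $P_B=B^{-1}-Q_U$. Both matrices exceed $K_X^{-1}$. Define
\begin{align}
\bar e(A)&=\bar F(P_A^{-1})-f(Q_V,P_A^{-1}), &
\bar\Omega(A)&=\Omega\big(P_A,\bar G(P_A^{-1}),Q_V\big),\\
e(B)&=F(P_B^{-1})-f(Q_U,P_B^{-1}), &
\Omega(B)&=\Omega\big(P_B,G(P_B^{-1}),Q_U\big).
\end{align}
By Lemma~\ref{lem:F}, the gradient of $e$ with respect to $P_B$ is
$\frac12[(P_B+G)^{-1}-(P_B+Q_U)^{-1}]$. Also
$dP_B=-(P_B+Q_U)\,dB\,(P_B+Q_U)$. The same computation applies to $\bar e$, and
we obtain
\begin{align}
\nabla\bar e(A)=\tfrac12\bar\Omega(A),\qquad \nabla e(B)=\tfrac12\Omega(B).
\label{grad}
\end{align}
By Lemmas~\ref{lem:F} and~\ref{lem:Omega}, $\bar\Omega(A)$ and $\Omega(B)$ are
non-increasing in $A$ and $B$, respectively. Moreover, $\bar e$ extends
continuously to $A=0$ with $\bar e(0)=0$. The weighted sum of the differences
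equals $\nu$, which now reads
\begin{align}
-\nu=(\alpha+\gamma)\bar e(A_Y)-\gamma\bar e(A_T)+(\beta+\gamma)e(B_Z)
-\gamma e(B_Y)-\beta e(B_T). \label{nu}
\end{align}

\emph{Step 3: the path.} Let $\tau=\gamma/(\alpha+\gamma)$, with $\tau=0$ if
$\alpha+\gamma=0$. For $0\le t\le1$, define
\begin{align}
A_t&=(1-t)A_Y+t\tau A_T,\\
B_t&=(1-t)B_Y+tB_Z,\\
B'_t&=(1-t)B_T+tB_Z,\\
\Phi(t)&=(\alpha+\gamma)\bar e(A_t)-\gamma e(B_t)-\beta e(B'_t).
\end{align}
For $t<1$, the three matrices lie in the domains of Step 2. Thus $\Phi$ is
differentiable on $(0,1)$, and it is continuous on $[0,1]$. Since $\bar\Omega$
is non-increasing, $s\mapsto\bar e(sA_T)$ is concave on $[0,1]$. It vanishes at
$s=0$, so $\bar e(\tau A_T)\ge\tau\bar e(A_T)$. Comparing with \eqref{nu}, we
get
\begin{align}
-\nu\ge\Phi(0)-\Phi(1).
\end{align}
It therefore suffices to show that $\Phi'(t)\le0$ for $0<t<1$.

By \eqref{grad} and \eqref{kkt1},
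\begin{align}
-2\Phi'(t)=\tr[(\Lambda+\Lambda_D)\bar\Omega(A_t)]
+\gamma\tr[(B_Z-B_Y)\Omega(B_t)]+\beta\tr[(B_Z-B_T)\Omega(B'_t)].
\end{align}
If $\beta>0$, then $C_T\preceq C_Y$, so $B'_t\preceq B_t$ and
$\Omega(B'_t)\succeq\Omega(B_t)$. Since $B_Z-B_T\succeq0$, replacing
$\Omega(B'_t)$ by $\Omega(B_t)$ does not increase the last term. This is the
only use of the condition $C_T\preceq C_Y$. Using \eqref{kkt2}, we arrive at
\begin{align}
-2\Phi'(t)\ge\tr[\Lambda_X\Omega(B_t)]+\tr[\Lambda_D\bar\Omega(A_t)]
+\tr\big[\Lambda\big(\bar\Omega(A_t)-\Omega(B_t)\big)\big]. \label{three}
\end{align}

\emph{Step 4: the three terms are non-negative.} Write $\bar P=P_{A_t}$,
$P=P_{B_t}$, $\bar G_t=\bar G(\bar P^{-1})$ and $G_t=G(P^{-1})$. We use
Lemma~\ref{lem:Omega} and \eqref{kkt3} for each term. Since $G_t\succeq0$,
\begin{align}
\tr[\Lambda_X\Omega(P,G_t,Q_U)]=\tr[\Lambda_X\Omega(P,G_t,0)]
\ge\tr[\Lambda_X\Omega(P,0,0)]=0.
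\end{align}
Next, \eqref{kkt1} implies $\tau A_T\preceq A_Y$. Thus $A_t\preceq A_Y$, that
is, $\bar P\succeq C_Y^{-1}$. Lemma~\ref{lem:F} gives $\bar G_t\succeq Q_0$,
and so
\begin{align}
\tr[\Lambda_D\Omega(\bar P,\bar G_t,Q_V)]
=\tr[\Lambda_D\Omega(\bar P,\bar G_t,Q_0)]
\ge\tr[\Lambda_D\Omega(\bar P,Q_0,Q_0)]=0.
\end{align}
For the third term, let $\Delta=Q_V-Q_U$, so that
$A_W=(B_W^{-1}+\Delta)^{-1}$. From $\tau A_T\preceq A_T\preceq A_Z$ and the
concavity noted after \eqref{lmmse},
\begin{align}
A_t\preceq(1-t)A_Y+tA_Z\preceq(B_t^{-1}+\Delta)^{-1}.
\end{align}
This says that $\bar P\succeq P$. By Lemma~\ref{lem:F},
$\bar G_t\succeq\bar G(P^{-1})\succeq G_t$. Hence
\begin{align}
\tr[\Lambda\,\Omega(\bar P,\bar G_t,Q_V)]
=\tr[\Lambda\,\Omega(\bar P,\bar G_t,Q_U)]
\ge\tr[\Lambda\,\Omega(P,G_t,Q_U)].
\end{align}
So the right side of \eqref{three} is non-negative, and $\nu\le0$.
\end{proof}

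We now return to the matrices $C_Y,C_Z,C_T$ of the model, and suppose that the
code satisfies \eqref{def1}--\eqref{def2}. The key is independent of the
sources, so for every $C$,
\begin{align}
\bar F(C)=\frac1nI(M;X^n|J,W^n)\le R+\epsilon. \label{op1}
\end{align}
By \eqref{defF}, the leakage constraint gives
\begin{align}
F(C_Z)-F(C_T)=\frac1nI(S^n;M|Z^n)\le I_e-I(S;Z)+\epsilon. \label{op2}
\end{align}
The difference $\bar F(C)-F(C)=\frac1nI(J;X^n|M,W^n)$ lies between $0$ and
$R_0+\epsilon$. Applying this at $C_Y$ and at $C_T$, we get
\begin{align}
F(C_Z)-F(C_Y)+\bar F(C_Y)-\bar F(C_T)\le I_e-I(S;Z)+R_0+2\epsilon. \label{op3}
\end{align}
Finally, no decoder does better than the conditional mean, so
$\bar E(C_Y)\preceq D+\epsilon\Id$.

The matrices of the model may lie on the boundary of the domain in
Lemma~\ref{lem:core}. For $0<\eta<1$, we therefore apply the lemma to
\[
C_W^\eta=(1-\eta)C_W+\tfrac{\eta}{2}C_Y,\qquad W\in\{Y,Z,T\}.
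\]
These matrices lie strictly between $0$ and $K_X$, and inherit all order
relations among $C_Y,C_Z,C_T$. Since $C_Y^\eta\preceq C_Y$, the resulting $Q_V$
satisfies
\begin{align}
\big((C_Y^\eta)^{-1}+Q_V\big)^{-1}\preceq\bar E(C_Y^\eta)\preceq\bar E(C_Y)
\preceq D+\epsilon\Id.
\end{align}
By \eqref{core1} and \eqref{op1}, $f(Q_V,C_Y/2)\le R+\epsilon$, so the pairs
$(Q_U,Q_V)$ stay in a compact set. We let $\eta\to0$ along a subsequence, using
the continuity of $F$ and $\bar F$. We then use \eqref{op1}--\eqref{op3} and
let $\epsilon\to0$ along a subsequence. The limit is a pair
$0\preceq Q_U\preceq Q_V$ that satisfies \eqref{G1}, \eqref{G2} and
\begin{align}
I_e\ge I(S;Z)+\ell_1(Q_U,Q_V)-R_0. \label{final1}
\end{align}
If $C_T\preceq C_Y$, it also satisfies $I_e\ge I(S;Z)+\ell_0(Q_U)$.

Because $C_T\preceq C_Z$, the hypothesis of Theorem~\ref{thm:main} is
equivalent to the statement that $C_T\preceq C_Y$ or $C_Y\preceq C_Z$. In the
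first case we have just obtained \eqref{G3}. In the second case
$f(Q_U,C_Z)\ge f(Q_U,C_Y)$, so \eqref{final1} remains true when $Q_U$ is
replaced by $0$. Since $\ell_0(0)=0$ and $I_e\ge I(S;Z)$, we again obtain
\eqref{G3}. This proves Theorem~\ref{thm:main}.

\section{General Case}

We now let $S$ be an arbitrary jointly Gaussian vector. The derivation of
\eqref{final1} did not use comparability, so it proves the following bound.

\begin{Theo}\label{thm:outer}
If $(R,R_0,I_e,D)\in\cR$, then there exist $0\preceq Q_U\preceq Q_V$ that
satisfy \eqref{G1}, \eqref{G2} and
$I_e\ge I(S;Z)+[\ell_1(Q_U,Q_V)-R_0]^+$.
\end{Theo}

This bound differs from $\cR^G$ only in that $\ell_0$ is replaced by zero. In
particular, it gives the exact minimum leakage for given $(R,R_0,D)$ whenever a
pair that minimizes $\ell_1$ subject to \eqref{G1}--\eqref{G2} has
$\ell_1-R_0\ge\ell_0$. One might hope that a better converse would give
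$\cR=\cR^G$ in all cases. The next theorem rules this out. By
Theorem~\ref{thm:main}, its dimension is the smallest possible.

\begin{Theo}\label{thm:counter}
Let $X=(X_1,X_2)$ be a standard Gaussian vector, and let
\begin{align}
Y=X_1+X_2+N_Y,\qquad Z=X_1+N_Z,\qquad S=X_2+N_S,
\end{align}
where $N_Y,N_Z,N_S$ are zero-mean Gaussian with variances $1,8,5$, independent
of each other and of $X$. Then $\cR$ contains a tuple with $R_0=0$ that is not
in the convex hull of $\cR^G$.
\end{Theo}

\begin{proof}
Here $I(S;Z)=0$. The covariance matrices $\Id-C_W$ of $\Ex[X|W]$ are
\begin{align}
\Id-C_Y=\frac13\begin{bmatrix}1&1\\1&1\end{bmatrix},\qquad
\Id-C_Z=\begin{bmatrix}1/9&0\\0&0\end{bmatrix},\qquad
\Id-C_T=\begin{bmatrix}1/9&0\\0&1/6\end{bmatrix}. \label{cex}
\end{align}

\emph{Step 1: a bound for Gaussian pairs.} The matrix
\[
2C_Z-C_T-C_Y=\begin{bmatrix}2/9&1/3\\1/3&1/2\end{bmatrix}
\]
is positive semi-definite. Since $f(Q_U,\cdot)$ is concave and non-decreasing,
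$2f(Q_U,C_Z)\ge f(Q_U,C_T)+f(Q_U,C_Y)$. Hence every Gaussian pair satisfies
\begin{align}
\max\{\ell_0,\ell_1\}\ge\frac{\ell_0+\ell_1}{2}
\ge\frac12\big[f(Q_V,C_Y)-f(Q_V,C_T)\big]. \label{half}
\end{align}

\emph{Step 2: a family of second layers.} Let $\Pi_+$ and $\Pi_-$ be the
orthogonal projections onto the lines spanned by $(1,1)$ and $(1,-1)$. For
$t\ge1$, let $V^{(t)}=X+N^{(t)}$, where $N^{(t)}$ is independent Gaussian noise
with covariance matrix $\Pi_-+t\Pi_+$. Put
\[
\delta(t)=I(V^{(t)};T)-I(V^{(t)};Y).
\]
This function is continuous. From
$I(V^{(1)};W)=-\frac12\log|\Id-\frac12(\Id-C_W)|$ we get
$\delta(1)=\frac12\log\frac{144}{187}<0$. As $t\to\infty$, we have
$I(V^{(t)};Y)=I(\Pi_+V^{(t)};Y)\to0$. On the other hand,
$I(V^{(t)};T)\ge I(\Pi_-V^{(t)};T)$, and the latter is a positive constant. We
may therefore fix $t_1>1$ with $\delta(t_1)>0$.

\emph{Step 3: a binary first layer.} Write $V^{(t_1)}=(v_1,v_2)$, and let $q_0$
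be $v_1(v_1-v_2)$ minus its mean. For a function $q$ of $V^{(t_1)}$ with mean
zero, let $\sigma_W(q)$ be the variance of $\Ex[q|W]$. Given $W$, the vector
$V^{(t_1)}$ is Gaussian with mean $\xi=\Ex[X|W]$ and a constant covariance
matrix. So $\sigma_W(q_0)$ is the variance of $\xi_1(\xi_1-\xi_2)$, and
\eqref{cex} gives
\begin{align}
\sigma_Y(q_0)=0,\qquad \sigma_Z(q_0)=\frac{2}{81}=\frac{4}{162},\qquad
\sigma_T(q_0)=\frac{2}{81}+\frac1{54}=\frac{7}{162}.
\end{align}
Thus $(\sigma_T-\sigma_Z)/(\sigma_T-\sigma_Y)=3/7<4/9$ at $q_0$. Each
$\sigma_W$ is continuous in $L^2$. Hence there is a bounded $q$ with mean zero
for which $\sigma_T>\sigma_Y$ and
$\sigma_T-\sigma_Z<\frac49(\sigma_T-\sigma_Y)$. For small $\kappa>0$, generate
$U\in\{-1,1\}$ from $V^{(t_1)}$ according to
\[
\Pr[U=\pm1\,|\,V^{(t_1)}]=\tfrac12(1\pm\kappa q).
\]
Then $U$ is uniform, and expanding the binary entropy function gives
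$I(U;W)=\frac{\kappa^2}{2}\sigma_W(q)+O(\kappa^4)$. We fix $\kappa$ so small
that $\delta^*=I(U;T)-I(U;Y)$ satisfies
\begin{align}
0<\delta^*<\delta(t_1),\qquad I(U;S|Z)=I(U;T)-I(U;Z)<\tfrac49\delta^*.
\end{align}

\emph{Step 4: comparison.} Choose $t\in(1,t_1)$ with $\delta(t)=\delta^*$, and
let $V=V^{(t)}$. We can realize $V^{(t_1)}$ as $V$ plus independent noise, so
$U\to V\to X$ is a Markov chain. Moreover,
\[
I(V;T|U)-I(V;Y|U)=\delta(t)-\delta^*=0.
\]
Let $D=K_{X|VY}$ and $R=I(V;X|Y)=\frac12\log(|C_Y|/|D|)$. By
Theorem~\ref{thm:inner}, $(R,0,\frac49\delta^*,D)\in\cR$.

Suppose that $(R,0,I_e,D)$ is a convex combination, with positive weights
$w_j$, of tuples in $\cR^G$. All of them have key rate zero. Let $Q_{V,j}$ be
their matrices and $D_j=(C_Y^{-1}+Q_{V,j})^{-1}$. Then
\[
\sum_jw_jD_j\preceq D,\qquad \sum_jw_j\log|D_j|\ge\log|D|.
\]
Since $\log|\cdot|$ is strictly concave and strictly increasing, $D_j=D$ for
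all $j$. Hence
\[
f(Q_{V,j},C_Y)-f(Q_{V,j},C_T)=I(V;X|Y)-I(V;X|T)=\delta^*,
\]
and \eqref{half} gives $I_e\ge\frac12\delta^*>\frac49\delta^*$.
\end{proof}

\section{Conclusions}

We determined the rate, key rate, leakage and distortion region for vector
Gaussian sources with a jointly Gaussian secret, whenever the legitimate user's
side information is comparable with the eavesdropper's, with or without the
secret appended to the latter. Gaussian auxiliary random variables are optimal
under this condition, and can be strictly suboptimal without it. For the model
of Ekrem and Ulukus, we reduced the region to one matrix parameter, gave a
convex program for the minimum leakage, and determined when their outer bound
is tight. The exact region in the incomparable case remains open.

\appendix

\section{Proof of Theorem~\ref{thm:inner}}\label{app:inner}

We use the strong functional representation lemma of Li and El
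Gamal~\cite[Theorem 1]{LE}, in its conditional form. It states that if $A,B,C$
are random vectors with $\iota=I(A;B|C)<\infty$, then $B$ can be represented as
a function of $(A,C,\Theta)$, where $\Theta$ is independent of $(A,C)$, the
variable $B$ is discrete given $(C,\Theta)$, and
$H(B|C,\Theta)\le\iota+\log_2(\iota+1)+4$, all quantities being in bits.

\emph{Quantization.} We may replace $V$ by $(U,V)$. Let a bar denote a block of
$k$ i.i.d.\ copies. Apply the lemma first to $(A,B)=(\bar X,\bar U)$, and then,
with independent randomness, to $(A,B,C)=(\bar X,\bar V,\bar U)$. We obtain
$\Theta$, independent of the sources, such that $\bar U,\bar V$ are functions
of $(\bar X,\Theta)$, are discrete given $\Theta$, and satisfy
\begin{align}
H(\bar U|\Theta)\le kI(U;X)+o(k),\qquad H(\bar V|\Theta)\le kI(V;X)+o(k).
\end{align}
For $W\in\{Y,Z,T\}$, we have the two bounds
\begin{align}
H(\bar U|\bar W,\Theta)&=I(\bar U,\Theta;\bar X|\bar W)\ge kI(U;X|W),\\
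H(\bar U|\bar W,\Theta)&=H(\bar U|\Theta)-I(\bar U,\Theta;\bar W)
\le kI(U;X)-kI(U;W)+o(k).
\end{align}
The same bounds hold for $\bar V$. Therefore
\begin{align}
H(\bar U|\bar W,\Theta)&=kI(U;X|W)+o(k), \label{ent1}\\
H(\bar V|\bar U,\bar W,\Theta)&=kI(V;X|U,W)+o(k). \label{ent2}
\end{align}
Given $\Theta$, we label the values of $\bar U$ and $\bar V$ by integers.

\emph{Binning.} Take $m$ independent blocks, and let $n=mk$. Let
$H_1=H(\bar U|\bar Y,\Theta)$, $H_2=H(\bar V|\bar U,\bar Y,\Theta)$ and
$b_j=\lceil e^{m(H_j+1)}\rceil$. Let $|\mathcal{J}|=\lceil e^{nR_0}\rceil$, and
let $h_j$ be independent uniformly random functions into $\{1,\dots,b_j\}$. The
message is
\[
M=(M_1,M_2)=\big(h_1(\bar U^m),\ h_2(\bar V^m,J)\big).
\]
For now, $\Xi=(\Theta^m,h_1,h_2)$ is known to everyone. We let $m\to\infty$
first and $k\to\infty$ afterwards. By \eqref{ent1}--\eqref{ent2}, the rate
tends to $I(V;X|Y)$.

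The decoder lists the sequences whose conditional probability given
$(Y^n,\Theta^m)$ is at least $e^{-m(H_1+1/2)}$, and looks for the unique one in
bin $M_1$. It then recovers $\bar V^m$ in the same way from $M_2$, using $J$,
$\bar U^m$ and $H_2$. By the law of large numbers and the union bound, the
error probability tends to zero. The decoder finally applies, symbol by symbol,
a bounded function of $(V,Y)$ that approximates $\Ex[X|V,Y]$ in $L^2$. Since
this function is bounded, decoding errors contribute a vanishing amount of
distortion. So the distortion can be made at most $K_{X|VY}+\epsilon\Id$.

\emph{Leakage.} We have
\begin{align}
I(S^n;M|Z^n,\Xi)\le I(S^n;\bar U^m|Z^n,\Xi)+I(T^n;M_2|\bar U^m,\Xi).
\label{leaksplit}
\end{align}
The first term is $m[H(\bar U|\bar Z,\Theta)-H(\bar U|\bar T,\Theta)]$. After
division by $n$, it tends to $I(U;S|Z)$ by \eqref{ent1}. The second term is at
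most $\log b_2-H(M_2|\bar U^m,T^n,\Xi)$.

Let $p$ be the conditional probability of the realized pair $(\bar V^m,J)$
given $(\bar U^m,T^n,\Theta^m)$. Averaged over $h_2$, the conditional
probability of the bin of this pair is at most $p+1/b_2$. By Jensen's
inequality,
\begin{align}
H(M_2|\bar U^m,T^n,\Xi)\ge-\Ex\log(p+1/b_2)
\ge\Ex\min\{-\log p,\log b_2\}-\log2.
\end{align}
As $m\to\infty$, $-\frac1m\log p$ tends in probability to
$H(\bar V|\bar U,\bar T,\Theta)+kR_0$. By \eqref{ent2}, the second term of
\eqref{leaksplit}, divided by $n$, is thus asymptotically at most
\[
\big[I(V;X|U,Y)-I(V;X|U,T)-R_0\big]^+=\big[I(V;T|U)-I(V;Y|U)-R_0\big]^+.
\]

\emph{Removing $\Xi$.} Each value of $\Xi$ defines a deterministic code, and
all these codes have the same rate and key rate. The quantity
$I(S^n;M|Z^n,\Xi)$ and the distortion matrix are averages over these codes. The
mean of a bounded finite-dimensional random vector is a finite convex
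combination of its values. Hence time-sharing among finitely many of the codes,
with independent keys, approaches both averages. Adding
$I(S^n;Z^n)=nI(S;Z)$ completes the proof.

\section{Proof of Lemma~\ref{lem:F}}\label{app:F}

For the first statement, take $W_i=(K_X-C)^{1/2}N_i$ and
$X_i=W_i+C^{1/2}N_i'$, where all $N_i,N_i'$ are independent standard Gaussian
vectors. If $\varphi$ is bounded and continuous, then $\varphi(X^n)$ is a
continuous function of $C$ with values in $L^1$. The law of $X^n$ does not
depend on $C$, so by density the same holds for every bounded measurable
$\varphi$. Take $\varphi(x^n)=\Pr[L=l\,|\,X^n=x^n]$. Then
$\Pr[L=l\,|\,W^n]=\Ex[\varphi(X^n)\,|\,N^n]$ is also continuous in $L^1$. As
$L$ takes finitely many values, $H(L|W^n)$ is continuous in $C$. At $C=0$ we
have $W=X$, and so $F_L(0)=0$.

For the second statement, take $W_i=(P-K_X^{-1})^{1/2}X_i+N_i$. Then
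\begin{align}
nF_L(P^{-1})=I(L;X^n)-\frac n2\log|K_XP|+I(X^n;W^n|L).
\end{align}
We use the gradient formula of Palomar and Verd\'u~\cite{PV}. In its real form,
it states that if $\tilde X$ has finite second moments and $\tilde N$ is an
independent standard Gaussian vector, then the differential of
$I(\tilde X;H\tilde X+\tilde N)$ with respect to $H$ is
$\frac12\tr[\tilde E\,d(H^\top H)]$, where $\tilde E$ is the MMSE matrix. We
apply it to the law of $X^n$ given $L=l$, with a block diagonal $H$, and
average over $l$. This gives $\nabla_PI(X^n;W^n|L)=\frac n2E_L(P^{-1})$, which
proves the statement.

For the third statement, let $\Delta=C'^{-1}-C^{-1}\succeq0$. An observer with
error covariance $C'$ is obtained by adding to $W_i$ the observation
$W_i'=\Delta^{1/2}X_i+N_i'$, with fresh standard Gaussian noise $N_i'$. Let
$\xi_i=\Ex[X_i|L,W^n]$. For vectors $x,y$, estimate $x^\top X_i$ by
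$x^\top\xi_i+y^\top(W_i'-\Delta^{1/2}\xi_i)$. The mean square error, averaged
over $i$, is
\[
(x-\Delta^{1/2}y)^\top E_L(C)\,(x-\Delta^{1/2}y)+y^\top y.
\]
Minimizing over $y$ and using \eqref{lmmse}, we get
$E_L(C')\preceq(E_L(C)^{-1}+\Delta)^{-1}$. This is the inequality
$G_L(C')\succeq G_L(C)$. The inequality $G_L(C)\succeq0$ and the fourth
statement hold because additional observations cannot increase an MMSE matrix.

\section{Proof of Theorem~\ref{thm:one}}\label{app:one}

When $S=X$, we have $\ell_0\le\ell_1$ and
\begin{align}
\ell_1(Q_U,Q)=f(Q_U,C_Z)+\big[f(Q,C_Y)-f(Q_U,C_Y)\big]. \label{l1}
\end{align}
By Theorem~\ref{thm:main}, it suffices to show that the minimum of \eqref{l1}
over $0\preceq Q_U\preceq Q$ is $g(Q)$. Writing $Q_U=Q^{1/2}OQ^{1/2}$ with
$0\preceq O\preceq\Id$ shows that this minimum is continuous in $Q$, as is $g$.
So we may assume $Q\succ0$. The following lemma then completes the proof. In
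it, $f(Q,C)=\frac12\log(|Q^{-1}+C|/|Q^{-1}|)$ is defined for all
$C\succ-Q^{-1}$.

\begin{Lem}\label{lem:dual}
Let $Q\succ0$ and $\Sigma=Q^{-1}$. Then
\begin{align}
\min_{0\preceq Q_U\preceq Q}\ell_1(Q_U,Q)=g(Q)=
\max_{\substack{-\Sigma\prec C\preceq C_Y\\ C\preceq C_Z}}f(Q,C),
\end{align}
and the unique maximizer is $C^*(Q)=(C_Y+\Sigma)\wedge(C_Z+\Sigma)-\Sigma$.
\end{Lem}

\begin{proof}
For $0\prec Q_U\preceq Q$ and $C\succ-\Sigma$, we have
\[
0\preceq\nabla_Cf(Q_U,C)=\tfrac12(Q_U^{-1}+C)^{-1}
\preceq\tfrac12(\Sigma+C)^{-1}=\nabla_Cf(Q,C).
\]
So both $f(Q_U,\cdot)$ and $f(Q,\cdot)-f(Q_U,\cdot)$ are non-decreasing on
$\{C\succ-\Sigma\}$. By \eqref{l1}, $\ell_1(Q_U,Q)\ge f(Q,C)$ for every
feasible $C$. By continuity, this also holds for singular $Q_U$.

Choose an invertible $B$ with
\[
C_Y+\Sigma=BB^\top,\qquad
C_Z+\Sigma=B\,\mathrm{diag}(\lambda_j)\,B^\top,
\]
where $\lambda_j=\lambda_j(Q)$. Then
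$C^*(Q)+\Sigma=B\,\mathrm{diag}(\min\{1,\lambda_j\})\,B^\top$. Hence $C^*(Q)$
is feasible, and $f(Q,C^*(Q))=g(Q)$.

Let $\Gamma$ consist of the rows of $B^{-1}$ for which $\lambda_j<1$. Let
$Q_U=\Gamma^\top(\Gamma\Sigma\Gamma^\top)^{-1}\Gamma$, or $Q_U=0$ if there are
no such rows. Then $0\preceq Q_U\preceq Q$, and
\[
f(Q_U,C_Z)-f(Q_U,C_Y)
=\frac12\log\frac{|\Gamma(C_Z+\Sigma)\Gamma^\top|}
{|\Gamma(C_Y+\Sigma)\Gamma^\top|}
=\frac12\sum_{j:\,\lambda_j<1}\log\lambda_j.
\]
Thus $\ell_1(Q_U,Q)=g(Q)$, and both optimal values equal $g(Q)$. The maximizer
is unique because $f(Q,\cdot)$ is strictly concave.
\end{proof}

\section{Proof of Theorem~\ref{thm:tight}}\label{app:tight}

Let $\mathcal{C}=\{C:0\preceq C\preceq C_Y,\ C\preceq C_Z\}$. By
Lemma~\ref{lem:dual} and continuity, $g(Q)\ge f(Q,C)$ for all $Q\succeq0$ and
$C\in\mathcal{C}$. Taking $C$ to be a small multiple of $\Id$ shows that
$g(Q)\to\infty$ as $\|Q\|\to\infty$. Theorem~\ref{thm:one} therefore gives
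\[
I_e^{\min}(D)=I(X;Z)+\min_{Q\succeq Q_D}g(Q).
\]
Since $f(Q,C)\ge f(Q_D,C)$ for $Q\succeq Q_D$ and $C\in\mathcal{C}$, this
proves ``$\ge$'' in \eqref{maxdet}.

For the reverse inequality, suppose first that $Q_D\succ0$. Let $Q_*$ be a
minimizer, and put $\Sigma_*=Q_*^{-1}$ and $C_*=C^*(Q_*)$. Fix $Q\succeq Q_D$,
and let $Q_s=Q_*+s(Q-Q_*)$ and $C_s=C^*(Q_s)$. As $s\downarrow0$, we have
$C_s\to C_*$, so $C_s\succ-\Sigma_*$ for small $s$. By Lemma~\ref{lem:dual},
\[
f(Q_s,C_s)=g(Q_s)\ge g(Q_*)\ge f(Q_*,C_s).
\]
Dividing the difference of the outer terms by $s$ and letting $s\downarrow0$,
we obtain $\tr[\Psi(Q-Q_*)]\ge0$, where
\begin{align}
\Psi=(\Id+C_*Q_*)^{-1}C_*=\Sigma_*-\Sigma_*(\Sigma_*+C_*)^{-1}\Sigma_*
\end{align}
is twice the gradient of $f(\cdot,C_*)$ at $Q_*$. This holds for all
$Q\succeq Q_D$, so $\Psi\succeq0$ and $\Psi(Q_*-Q_D)=0$. The second expression
for $\Psi$ shows that $C_*\succeq0$, and the first shows that
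$C_*(Q_*-Q_D)=0$. Hence $C_*\in\mathcal{C}$ and
$g(Q_*)=f(Q_*,C_*)=f(Q_D,C_*)$, as required. If $Q_D$ is singular, then for
every $\eta>0$,
\[
\min_{Q\succeq Q_D}g(Q)\le\min_{Q\succeq Q_D+\eta\Id}g(Q)
=\max_{C\in\mathcal{C}}f(Q_D+\eta\Id,C),
\]
and we let $\eta\to0$. This proves \eqref{maxdet}.

Finally, let $D\prec C_Y$. The quadrant \eqref{quadrant} is the true region if
and only if its corner is achievable. At the rate $R=f(Q_D,C_Y)$, the only
choice allowed by Theorem~\ref{thm:one} is $Q=Q_D$. So the corner is achievable
if and only if $g(Q_D)=\max_{C\in\mathcal{C}}f(Q_D,C)$. By the uniqueness in
Lemma~\ref{lem:dual}, this holds if and only if $C^*(Q_D)\succeq0$, which is
\eqref{criterion}.

\begin{thebibliography}{99}

\bibitem{Wyner}
A.~D. Wyner. The wire-tap channel. \emph{Bell Syst. Tech. J.},
54(8):1355--1387, 1975.

\bibitem{CK}
I.~Csisz\'ar and J.~K\"orner. Broadcast channels with confidential messages.
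\emph{IEEE Trans. Inf. Theory}, 24(3):339--348, 1978.

\bibitem{Yamamoto}
H.~Yamamoto. Rate-distortion theory for the Shannon cipher system.
\emph{IEEE Trans. Inf. Theory}, 43(3):827--835, 1997.

\bibitem{Merhav}
N.~Merhav. Shannon's secrecy system with informed receivers and its application
to systematic coding for wiretapped channels. \emph{IEEE Trans. Inf. Theory},
54(6):2723--2734, 2008.

\bibitem{VP}
J.~Villard and P.~Piantanida. Secure lossy source coding with side information
at the decoders. arXiv:1009.3891, 2010.

\bibitem{EU}
E.~Ekrem and S.~Ulukus. Secure lossy transmission of vector Gaussian sources.
arXiv:1108.3544, 2011.

\bibitem{XC}
Y.~Xu and G.~Chen. New proofs of extremal inequalities with applications.
arXiv:2109.00377, 2021.

\bibitem{GSOS}
H.~Ghourchian, P.~A. Stavrou, T.~J. Oechtering, and M.~Skoglund. Secure source
coding with side-information at decoder and shared key at encoder and decoder.
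arXiv:2109.01613, 2021.

\bibitem{KC}
K.~Kittichokechai and G.~Caire. Privacy-constrained remote source coding.
arXiv:1605.01880, 2016.

\bibitem{GSBP}
O.~G\"unl\"u, R.~F. Schaefer, H.~Boche, and H.~V. Poor. Secure and private
source coding with private key and decoder side information.
arXiv:2205.05068, 2022.

\bibitem{XGLC}
Y.~Xu, X.~Guang, J.~Lu, and J.~Chen. Vector Gaussian successive refinement with
degraded side information. \emph{IEEE Trans. Inf. Theory}, 67(11), 2021.

\bibitem{GN}
Y.~Geng and C.~Nair. The capacity region of the two-receiver Gaussian vector
broadcast channel with private and common messages. \emph{IEEE Trans. Inf.
Theory}, 60(4):2087--2104, 2014.

\bibitem{AZ}
E.~Abbe and L.~Zheng. A coordinate system for Gaussian networks.
\emph{IEEE Trans. Inf. Theory}, 58(2):721--733, 2012.

\bibitem{SCP}
E.~C. Song, P.~Cuff, and H.~V. Poor. A bit of secrecy for Gaussian source
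compression. arXiv:1307.7365, 2013.

\bibitem{BLPS}
R.~Bustin, R.~Liu, H.~V. Poor, and S.~Shamai. An MMSE approach to the secrecy
capacity of the MIMO Gaussian wiretap channel. \emph{EURASIP J. Wireless
Commun. Netw.}, 2009.

\bibitem{Zahedi}
A.~Zahedi, J.~{\O}stergaard, S.~H. Jensen, P.~A. Naylor, and S.~Bech. On the
covariance matrix distortion constraint for the Gaussian Wyner--Ziv problem.
arXiv:1504.01090v1, 2015.

\bibitem{LE}
C.~T. Li and A.~El Gamal. Strong functional representation lemma and
applications to coding theorems. \emph{IEEE Trans. Inf. Theory},
64(11):6967--6978, 2018.

\bibitem{PV}
D.~P. Palomar and S.~Verd\'u. Gradient of mutual information in linear vector
Gaussian channels. \emph{IEEE Trans. Inf. Theory}, 52(1):141--154, 2006.

\end{thebibliography}

\end{document}
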